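\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{metaone}{First metatheorem}
\newtheorem*{metatwo}{Second metatheorem}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\TW}{\mathcal{T_W}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\ax}[1]{{\sf (#1)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the exact cost of weak compactness arguments in proof mining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a general theorem on the removal of sequential weak compactness from convergence proofs, and we determine what the removal costs. We describe a formal theory, with Heine/Borel compactness, in which weak limits and least upper bounds may be taken any number of times, provided that the tolerances with which they are used do not depend on the running indices. Every convergence theorem of this theory about Hilbert spaces, or about a superreflexive space, has a rate of metastability which iterates the counterfunction $2^{(k+2)^d}$ times. Here $1/(k+1)$ is the error and $d$ is a constant. Conversely, every convergence statement with such a rate is provable in the theory. Neither the exponential nor superreflexivity can be avoided. We illustrate the method with three theorems. In particular, we obtain a dimension-free bound on the weak fluctuations of Nesterov's accelerated gradient method.
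\end{abstract}

\section{Introduction}

The business of proof mining is to turn ordinary proofs into quantitative statements. When a theorem says that a sequence $(u_n)$ converges, a computable rate of convergence is usually out of reach. One looks instead for a {\em rate of metastability}, that is, a functional $\phi$ such that
$$\forall k\in\N\ \forall f\in\N^\N\ \exists n\leq\phi(k,f)\ \forall i,j\in[n,f(n)]\ \left(\|u_i-u_j\|<\frac1{k+1}\right).$$
For weak convergence, the norm is replaced by $|\ip{u_i-u_j}{w}|$, with $w$ in the unit ball. The logical metatheorems of \cite{K08} provide such a $\phi$ for proofs in very strong systems, but they promise only that it is bar recursive. The rates found in practice are far simpler. Up to inessential changes, most of them have the form
\begin{equation}\label{shape}
\phi(k,f)=h_f^{(K(k))}(0),
\end{equation}
where $h_f$ is a mild enlargement of $f$ and the number $K(k)$ of iterations does not depend on $f$ (see \cite{KSa}, and the discussion of proof-theoretic tameness in \cite{K20}).

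This gap is especially wide for sequential weak compactness. Its functional interpretation uses nested bar recursions \cite{K12a}, and Kreuzer \cite{Kr} showed that its instances are as strong as the instances of $\Pi^0_2$-comprehension. Yet it left no trace in Kohlenbach's analysis \cite{K11} of the theorems of Browder and Wittmann. Ferreira, Leu\c stean and Pinto \cite{FLP} explained why. In those proofs, the weak limit can be traded for a Heine/Borel argument in the strong topology, a principle which is false but does not affect the bounds. Their technique has since been applied to other strongly convergent methods (e.g., in \cite{Pi}). It does not produce a weakly convergent subsequence, however. By itself it does not reach arguments in the style of Opial \cite{Op}, which compare two weak cluster points. The same authors ask whether the rarity of complicated bounds is a feature of ordinary mathematics or only of the examples chosen.

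In this paper we prove a removal theorem for a whole class of proofs. It rests on the following observation. A weak limit is used in two ways in a convergence proof. It is used as a {\em solution} (a fixed point, a minimizer), and then the accuracy needed grows with the index of the term to which it is compared. It is also used as a {\em limit}, and then the accuracy needed is governed by $k$ alone. Heine/Borel compactness takes care of the first use. For the second, an approximate limit is enough, and approximate weak limits come from a finite Ramsey theorem with polynomial bounds.

We build this distinction into a theory $\TW$. Its axioms include sequential weak compactness, a least upper bound principle, Heine/Borel compactness and all true finitary facts about the problem at hand. Convergence is understood with tolerances $1/(j+1)$, where $j$ ranges over an initial segment of the indices which contains $k$ and is closed under sums and products. Our main results are these.
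\begin{enumerate}
\item In Hilbert spaces, and in any superreflexive space, every convergence theorem of $\TW$ has a rate of the form (\ref{shape}) with $K(k)=2^{(k+2)^d}$, for a constant $d$. It does not matter how often weak compactness is used, nor whether later uses depend on earlier ones (First metatheorem and Corollary~\ref{rates}).
\item Every convergence statement with a rate of this form is a theorem of $\TW$ (Theorem~\ref{converse}).
\item Two uses of weak compactness can already force $K(k)\geq 2^{k+1}$ (Proposition~\ref{exponential}).
\item For a space which is not superreflexive, the theory is inconsistent (Proposition~\ref{james}).
\end{enumerate}
In this sense weak compactness costs exactly one exponential, and its removal is possible exactly in superreflexive spaces.

The plan of the paper is the following. Section~\ref{modified} recalls the recent proof of the weak convergence of Nesterov's method, introduces $\TW$, states the metatheorems and carries out that proof in the theory. The outcome is a uniform bound on the number of weak fluctuations of the iterates. Section~\ref{finitary} contains the Ramsey theorem, Section~\ref{proofs} the proofs of the metatheorems, and Section~\ref{optimal} the three optimality results. In Section~\ref{tests} we test the method on two theorems whose published minings go beyond ordinary primitive recursion. These are Baillon's ergodic theorem, analyzed with bar recursion in \cite{K12b}, and Reich's theorem on approximating curves, for which Kohlenbach and Sipo\c s \cite{KSi} obtained a rate in the fragment $T_1$ of G\"odel's $T$. Both turn out to have short proofs in $\TW$.

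\subsection{Remarks on related work in logic}

Kohlenbach and Safarik \cite{KSa} account for the shape (\ref{shape}) when a proof is constructive apart from a limited number of uses of excluded middle. Our proofs are fully classical. The closest semantic result is due to Towsner \cite{To}. He shows that a class of sequences has {\em some} uniform bound on its number of well separated jumps if, and only if, its ultraproducts converge in all suitable cuts. That criterion gives no information on the size of the bound, and Towsner asks how it relates to provability in restricted systems. We also argue with cuts, but we construct a particular cut in which weak compactness holds for all bounded sequences, and we keep track of the room that this takes. The recent metatheorems of \cite{KNW} treat saturation in metric structures, with bar recursive bounds. A different way of avoiding logical strength, by giving up rates in the representation of real numbers, is studied in \cite{FPU}.

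The construction of a cut by shrinking finite sets goes back to Kirby and Paris \cite{KP}. It was used for Ramsey's theorem without $\Sigma_1$-induction by Yokoyama \cite{Yo}, and for a principle with polynomial finite bounds by Kowalik \cite{Ko}. Our Ramsey theorem is a Banach space analogue of the polynomial bounds for indiscernibles in stable graphs of Malliaris and Shelah \cite{MS}. The idea of having two kinds of natural numbers is familiar from nonstandard analysis and from \cite{OW}.

Our metatheorems complement those of \cite{FLP} and do not contain them. The first one does not allow $\Sigma_1$-induction along all indices, and Subsection~\ref{observations} shows that it cannot. The second one allows arbitrary induction, but treats each value of $k$ separately.

\medskip
{\bf Notation:} Spaces are real, $B_X$ is the closed unit ball of $X$, and $g^{(n)}$ is the $n$-th iterate of $g$. We put $K_d(k):=2^{(k+2)^d}$ and, for $h,f\in\N^\N$, $h_f(n):=\max\{h(n),f(0),\ldots,f(n)\}$.

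\section{A modified proof of the convergence of Nesterov's method}\label{modified}

The following theorem on the accelerated gradient method of \cite{Ne} is due to Bo\c t, Fadili and Nguyen \cite{BFN} and, in finite dimension, to Jang and Ryu \cite{JR}.

\begin{theorem}\label{nesterov}
Let $X$ be a Hilbert space and let $\varphi:X\to\R$ be a convex function with $1$-Lipschitz gradient which attains its minimum. Put $t_0:=1$, $t_{n+1}:=\frac12(1+\sqrt{1+4t_n^2})$, $y_0:=x_0\in X$ and
$$x_{n+1}:=y_n-\nabla\varphi(y_n),\qquad y_{n+1}:=x_{n+1}+\frac{t_n-1}{t_{n+1}}(x_{n+1}-x_n).$$
Then $(x_n)$ converges weakly to a minimizer of $\varphi$.
\end{theorem}

Let us review the proof. After translating and scaling, the minimum is $\varphi(0)=0$ and $\|x_0\|\leq1$. Put $s_n:=t_n^2-t_n$, $z_0:=x_0$ and $z_{n+1}:=x_n+t_n(x_{n+1}-x_n)$. Then $s_0=0$, $s_{n+1}=t_n^2$ and $\frac{n+2}2\leq t_n\leq n+1$. Three finitary facts are needed.
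\begin{enumerate}
\item[(I)] For every $p\in X$, the sequence $E_n(p):=s_n(\varphi(x_n)-\varphi(p))+\frac12\|z_n-p\|^2$ is nonincreasing.
\item[(II)] The point $x_n$ is a convex combination of $z_0,\ldots,z_n$ in which, for $m\leq n$, the points $z_0,\ldots,z_m$ have total weight at most $4(m+1)/(n+1)$.
\item[(III)] $x_n,z_n\in B_X$, $\|x_{n+1}-x_n\|\leq 4/(n+2)$ and, for $n\geq1$, $\varphi(x_n)\leq2/(n+1)^2$.
\end{enumerate}
For (I), start from the inequality $\varphi(x_{n+1})-\varphi(v)\leq\frac12(\|y_n-v\|^2-\|x_{n+1}-v\|^2)$, which holds for all $v$. Take $v:=(1-1/t_n)x_n+p/t_n$, so that $t_n(y_n-v)=z_n-p$ and $t_n(x_{n+1}-v)=z_{n+1}-p$, and use the convexity of $\varphi$. Fact (II) follows from $s_{n+1}x_{n+1}=s_nx_n+t_nz_{n+1}$. Fact (III) follows from (II) and $E_n(0)\leq E_0(0)\leq\frac12$.

Now let $p$ and $q$ be weak cluster points of $(x_n)$. By (III) they are minimizers. By (I), $E_n(p)-E_n(q)$ converges, and hence so does $\ip{z_n}{p-q}$. By (II), $\ip{x_n}{p-q}$ converges. Passing to the limit along the two subsequences, we get $\ip p{p-q}=\ip q{p-q}$, that is, $p=q$.

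The two uses of the weak limit are plain here. We need $s_n\varphi(p)$ to be small for all the indices $n$ that occur, so $p$ must be an extremely good minimizer. In the last step, on the other hand, it is enough that $p$ and $q$ are weak limits up to a fixed power of the final error.

\subsection{The formal theory}

We work in a countable many-sorted first-order language $\cL$. One sort is that of the {\em indices}, with variables $i,j,l,m,n$. It has the order relation, constants $0$ and $k$, and finitely many function symbols from indices to indices, the successor among them. No other symbol takes indices as values. The remaining sorts include $\R$, $X$, $X^*$, the sets of indices, and the sequences in $X$ and in $X^*$. They come with their usual operations, among them the embedding of the indices in $\R$. Further symbols name the data of the problem.

An {\em instance} is an $\cL$-structure in which the indices are the natural numbers, $X$ is a Banach space, and the sorts just listed have their intended meaning. We fix a nonempty class $\cC$ of instances. A {\em majorant} of an instance is a nondecreasing $h:\N\to\N$ such that $g(n_1,\ldots,n_s)\leq h(\max\{n_1,\ldots,n_s\})$ for each of the function symbols $g$ above. In particular $h(n)>n$.

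We enlarge $\cL$ without notice by symbols for relations, and for operations whose values are not indices. Thus any numerical function may enter through its graph, although the theory need not prove it total. An $\cL$-formula is {\em bounded} if all its index quantifiers are bounded by terms. Quantifiers over the other sorts are unrestricted. A {\em $\Sigma_2$-formula} has the form $\exists\vec v\,\forall n\,B$, with $B$ bounded and $\vec v$ a tuple of variables of any sorts. A {\em $\Pi_2$-formula} is the negation of one.

The theory has one symbol outside $\cL$, a predicate $P$ on indices. The indices satisfying $P$ are called {\em precisions}, and the numbers $1/(j+1)$, with $j$ a precision, are called {\em tolerances}. We write $r\lesssim s$ if $r\leq s+\eps$ for every tolerance $\eps$, and $x\approx y$ if $\|x-y\|\lesssim0$. A set $D$ of indices is {\em unbounded} if $\forall m\,\exists n\geq m\,(n\in D)$. Convergence has its usual definition, with $\eps$ ranging over the tolerances. For example, $(x_n)$ {\em converges weakly to $x$ along $D$} if, for every $y\in B_{X^*}$ and every tolerance $\eps$,
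$$\exists m\,\forall n\geq m\,\big(n\in D\to|y(x_n-x)|\leq\eps\big).$$

The theory $\TW$ has classical logic and the following axioms. Parameters are allowed in the schemes.
\begin{enumerate}
\item[\ax{G}] The universal closure of every bounded formula that is true in all instances of $\cC$.
\item[\ax{bC}] $\forall\vec x\,\exists n\,B\to\exists m\,\forall\vec x\,\exists n\leq m\,B$, for $B$ bounded and $\vec x$ variables not of the index sort.
\item[\ax{P}] The precisions form an initial segment of the indices, containing $1$ and $k$. The sum and the product of two precisions are again precisions.
\item[\ax{Sup}] Every nonempty subset of $[0,1]$ defined by a $\Sigma_2$-formula has an element $r$ such that $r'\lesssim r$ for all its elements $r'$.
\item[\ax{WC}] Every sequence in $B_X$ converges weakly, along some unbounded set, to some point.
\end{enumerate}

\subsection{How to read the theory}

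The axioms \ax{G} are the finitary lemmas, however they were proved. They include (I)--(III), the Hahn--Banach theorem and induction for bounded formulas. The scheme \ax{bC} is the Heine/Borel principle of \cite{FLP}. We mostly use it in the contrapositive form
$$\forall m\,\exists\vec x\,\forall n\leq m\,B\ \to\ \exists\vec x\,\forall n\,B.$$
By an affine change of variable, \ax{Sup} applies to any fixed bounded interval, and to infima as well as suprema. It provides limits of monotone sequences, limits inferior and superior, the projection argument of \cite{FLP}, and asymptotic centers.

The instances are not models of $\TW$, since \ax{bC} fails in them. A model should be pictured as a nonstandard instance whose indices have been cut off at some point, with the precisions forming a much shorter initial segment. When an ordinary proof is transcribed, there are two things to watch. The number $1/(n+1)$ need not be a tolerance, and no induction along all the indices is provided beyond that for bounded formulas. Hypotheses about convergence are supplied with rates, as is customary, and the rates become function symbols.

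\subsection{The two metatheorems}

Let $1<p\leq2$ and $c\geq1$. A {\em $(p,c)$-potential} on a Banach space $Y$ is a pair of maps $\Psi:Y\to\R$ and $G:Y\to Y^*$ such that, for all $v,w\in Y$,
\begin{equation}\label{potential}
\Psi(0)=0,\qquad\|v\|^p\leq\Psi(v),\qquad\Psi(v+w)\leq\Psi(v)+G(v)(w)+c\|w\|^p.
\end{equation}
We call $\cC$ {\em uniformly superreflexive} if there are $p$ and $c$ such that, in each instance, $X$ is reflexive and both $X$ and $X^*$ carry $(p,c)$-potentials. We then include symbols for these in $\cL$.

Every class of Hilbert spaces qualifies, with $\Psi=\|\cdot\|^2$. So does every class with a single superreflexive space $X$. Indeed, $X^*$ is then superreflexive too. By Pisier's theorem \cite{Pis}, for all $p>1$ close enough to $1$, each of the two spaces has an equivalent norm $|\cdot|\geq\|\cdot\|$ with $|v+w|^p+|v-w|^p\leq2|v|^p+c\|w\|^p$ for some $c$. Take $\Psi:=|\cdot|^p$ and let $G(v)$ be a subgradient of $\Psi$ at $v$.

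\begin{metaone}
Let $\cC$ be uniformly superreflexive and let $A(n)$ be a bounded formula with no other free variables. If $\TW$ proves $\exists n\,A(n)$, then there is $d\in\N$ such that, in every instance of $\cC$ and for every majorant $h$ of that instance,
$$\exists n\leq h^{(K_d(k))}(0)\ A(n).$$
\end{metaone}

Let $B(i,j)$ be a bounded formula with no other free variables, such as $\|u_i-u_j\|<1/(k+1)$. An {\em $h$-chain of length $K$} for $B$ is a sequence $n_0,\ldots,n_K$ such that, for all $s<K$, we have $h(n_s)\leq n_{s+1}$ and $B(i,j)$ fails for some $i,j\in[n_s,n_{s+1}]$.

\begin{corollary}\label{rates}
Let $\cC$ be uniformly superreflexive and suppose that $\TW$ proves $\exists n\,\forall i,j\geq n\,B(i,j)$. Then there is $d$ such that, in every instance and for every majorant $h$:
\begin{enumerate}
\item[\rm(a)] $\forall f\in\N^\N\ \exists n\leq h_f^{(K_d(k))}(0)\ \forall i,j\in[n,f(n)]\ B(i,j)$;
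\item[\rm(b)] there is no $h$-chain of length $K_d(k)+1$ for $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Add a function symbol $f$, and replace $\cC$ by the class of all expansions of its instances. The new theory contains the old one, so it proves $\exists n\,\forall i,j\in[n,f(n)]\,B(i,j)$. As $h_f$ is a majorant of the expansion, the metatheorem gives (a).

We derive (b) from (a). Let $K:=K_d(k)$ and let $n_0,\ldots,n_{K+1}$ be an $h$-chain. For $n\leq n_K$ put $f(n):=n_{s+1}$, where $s$ is least with $n\leq n_s$. Then $B$ fails somewhere in $[n,f(n)]$ for every $n\leq n_K$. Also $h_f(n_s)\leq n_{s+1}$ for $s\leq K$, so $h_f^{(K)}(0)\leq n_K$. This contradicts (a).
\end{proof}

For a fixed value of $k$, the removal is possible over any theory whatsoever.

\begin{metatwo}
Let $\cC$ be uniformly superreflexive, $\Delta$ a set of $\cL$-sentences and $\sigma$ an $\cL$-sentence. If $\TW+\Delta$ proves $\sigma$ then, for every numeral $\bar n$, the theory $\ax{G}+\ax{bC}+\Delta$ proves $k=\bar n\to\sigma$.
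\end{metatwo}

Both metatheorems are proved in Section~\ref{proofs}.

\subsection{A general principle}

We first collect some tools.

\begin{lemma}\label{tools}
The theory $\TW$ proves the following.
\begin{enumerate}
\item[\rm(a)] A $\Sigma_2$-formula which holds of all precisions holds of some index that is not a precision.
\item[\rm(b)] Induction along the precisions is valid for $\Sigma_2$-formulas and for $\Pi_2$-formulas.
\item[\rm(c)] If addition is a function symbol, then the product of a precision and an index is an index.
\item[\rm(d)] If $|a_n|\leq2$ for all $n$, and $a_{m}\lesssim a_n$ whenever $n\leq m$, then $(a_n)$ converges.
\item[\rm(e)] Let $F_0\supseteq F_1\supseteq\cdots$ be subsets of $X$ such that $v\in F_m$ is a bounded formula. Suppose that, for each $m$ and each tolerance $\eps$, some point of $F_m$ is within $\eps$ of $x$. Then there is $x'\approx x$ which belongs to every $F_m$.
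\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call the formula $\theta$ and apply \ax{Sup} to $\{1-1/(j+1):\theta(j)\}$. We get $j_0$ with $\theta(j_0)$ and $1/(j_0+1)\lesssim1/(j+1)$ for every precision $j$. If $j_0$ were a precision, $j:=2j_0+1$ would refute this.

(b) Let $j$ be a precision. Dividing by $j+1$ and using \ax{Sup}, we see that every nonempty $\Sigma_2$-definable subset of $[0,j]$ has a greatest element. Reflecting the interval, it also has a least one. The first fact gives $\Sigma_2$-induction and the second gives $\Pi_2$-induction.

(c) Apply (b) to $\exists m\,(m=jn)$.

(d) By \ax{Sup} there is $n_0$ with $a_{n_0}\lesssim a_n$ for all $n$. Hence $a_n\approx a_{n_0}$ for $n\geq n_0$.

(e) The formula $\forall m\,\exists v\,(v\in F_m\wedge\|v-x\|\leq1/(j+1))$ holds for all precisions $j$. By (a) it holds for some $j$ which is not a precision. For this $j$, \ax{bC} gives a single $v$ that works for all $m$.
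\end{proof}

Given a sequence $(x_n)$, let $v\in F_m$ be a relation symbol which, in each instance, says that $v$ lies in the convex hull of $\{x_n:n\geq m\}$. In the theory, $p\in F$ abbreviates $\forall m\,(p\in F_m)$.

\begin{proposition}[General principle]\label{principle}
The theory $\TW$ proves the following, for every sequence $(x_n)$ in $B_X$.
\begin{enumerate}
\item[\rm(a)] Every unbounded set $D$ has an unbounded subset along which $(x_n)$ converges weakly to a point of $F$.
\item[\rm(b)] If the instances are Hilbert spaces, and $\ip{x_n}{p-q}$ converges for all $p,q\in F$, then $(x_n)$ converges weakly.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\sigma(n)$ be the least element of $D$ which is at least $n$. By \ax{WC}, the sequence $(x_{\sigma(n)})$ converges weakly to some $x$ along an unbounded set $D_0$. So $(x_n)$ converges weakly to $x$ along the unbounded set $\sigma[D_0]\subseteq D$. Suppose that, for some $m$ and some tolerance $\eps$, no point of $F_m$ is within $\eps$ of $x$. By the Hahn--Banach theorem there is $y\in B_{X^*}$ with $y(x-v)\geq\eps$ for all $v\in F_m$. This applies to $v=x_n$ for all $n\geq m$, against weak convergence. Lemma~\ref{tools}(e) now gives $p\approx x$ in $F$, and $p$ is a weak limit along the same set. A norming functional shows that $\|p\|\lesssim1$.

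(b) By (a), take a weak limit $p\in F$ along some unbounded set. Let $w\in B_X$ and let $\eps$ be a tolerance. Suppose that $D:=\{n:|\ip{x_n-p}{w}|>\eps\}$ is unbounded. By (a), there is a weak limit $q\in F$ along an unbounded subset of $D$. Since $\ip{x_n}{p-q}$ converges, $\ip p{p-q}\approx\ip q{p-q}$. Thus $p\approx q$, which contradicts the definition of $D$.
\end{proof}

Part (a) is the place where the two compactness principles meet. The point $p$ is a limit only up to tolerances, but it belongs to $F_m$ for every index $m$.

\subsection{The modified proof in the formal theory}\label{formalproof}

\begin{theorem}[Quantitative Nesterov]\label{qnesterov}
There is an absolute constant $d$ with the following property. Under the conditions of Theorem~\ref{nesterov}, suppose that $x_0$ is within distance $1$ of a minimizer, and let $w\in B_X$ and $k\in\N$. If $i_1<j_1\leq i_2<j_2\leq\cdots\leq i_N<j_N$ and
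$$|\ip{x_{i_s}-x_{j_s}}{w}|\geq\frac1{k+1}\qquad\text{for all }s\leq N,$$
then $N\leq2^{(k+2)^d}$.
\end{theorem}

\begin{proof}
Let $\cC$ consist of all normalized choices of $X,\varphi,x_0,w,k$. The function symbols on indices are successor and addition, so $h(n):=2n+1$ is a majorant. We first reason in $\TW$.

Let $p\in F$. By (III) and convexity, $\|p\|\leq1$ and $0\leq\varphi(p)\leq2/(m+1)^2$ for all $m\geq1$. Given an index $n\geq1$ and a precision $j\geq1$, we may take $m:=jn$, by Lemma~\ref{tools}(c). As $s_n\leq n^2$, we get $s_n\varphi(p)\leq2/j^2$. Hence $s_n\varphi(p)\approx0$ for every index $n$, and $|E_n(p)|\leq2$. By (I) and Lemma~\ref{tools}(d), $E_n(p)$ converges. For $p,q\in F$,
$$E_n(q)-E_n(p)\approx\ip{z_n}{p-q}+\tfrac12(\|q\|^2-\|p\|^2).$$
So $\ip{z_n}{p-q}$ converges to some $a$, and $|a|\leq3$. Let $\eps$ be a tolerance, and choose $m$ beyond which this sequence is within $\eps$ of $a$. By (II), for $n\geq m$,
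$$|\ip{x_n}{p-q}-a|\leq\eps+\frac{20(m+1)}{n+1}.$$
By Lemma~\ref{tools}(c), the last term is at most $\eps$ for all large indices $n$. Thus $\ip{x_n}{p-q}$ converges, and $(x_n)$ converges weakly by the general principle. Since $k$ is a precision, $\TW$ proves $\exists n\,\forall i,j\geq n\,B(i,j)$, where $B(i,j)$ is $|\ip{x_i-x_j}w|<1/(k+1)$.

We now leave the theory. By Corollary~\ref{rates}, there is $d_0$ such that no $h$-chain for $B$ has length $K_{d_0}(k)+1$. By (III), the path $x_m,\ldots,x_{2m+1}$ has length less than $4$. So $[m,2m+1]$ contains fewer than $4(k+1)$ of the intervals $[i_s,j_s]$. It follows that the indices $n_s:=i_{4(k+1)s+1}$ form an $h$-chain, as far as they are defined. Therefore $N\leq4(k+1)(K_{d_0}(k)+1)$, which is at most $K_d(k)$ for a suitable $d$.
\end{proof}

\section{A finitary form of weak compactness}\label{finitary}

This section is ordinary mathematics. Let $X$ be reflexive, let $(\Psi,G)$ be a $(p,c)$-potential on $X^*$, and let $(\Psi',G')$ be one on $X$. We regard $G$ as a map into $X$, and put
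$$\rho(u,v):=u(v)-\Psi(u)\qquad(u\in X^*,\ v\in X).$$
Note that $\rho(0,v)=0$, and that $\rho(u,v)\leq\|u\|-\|u\|^p\leq1$ for $v\in B_X$.

\begin{lemma}\label{increment}
Let $0<\delta\leq1$, $t:=(\delta/2c)^{1/(p-1)}$ and $\gamma:=t\delta/2$. If $y\in B_{X^*}$ and $y(v-G(u))>\delta$, then $\rho(u+ty,v)\geq\rho(u,v)+\gamma$.
\end{lemma}

\begin{proof}
By (\ref{potential}), $\rho(u+ty,v)\geq\rho(u,v)+t\,y(v-G(u))-ct^p$. Moreover $ct^p=t\delta/2$.
\end{proof}

The next theorem finds an approximately weakly convergent subfamily in any long finite family. What matters is that, for a fixed accuracy, the loss in size is only polynomial.

\begin{theorem}\label{ramsey}
There is $a\in\N$, depending only on $p$ and $c$, with the following property. Let $e,L\geq2$ be integers and let $(x_n)_{n\in H}$ be a finite family in $B_X$ with $|H|\geq L^{e^a}$. Then there are $x\in X$ and $H'\subseteq H$, with $|H'|=L$, such that
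$$\big|\{n\in H':|y(x_n-x)|>1/e\}\big|\leq e^a\qquad\text{for every }y\in B_{X^*}.$$
\end{theorem}

\begin{proof}
Put $m:=\lceil(30ce^p)^{1/(p-1)}\rceil$, $\delta:=1/m$ and $R:=2L^m$, and take $t,\gamma$ from Lemma~\ref{increment}. Both $m$ and $1/\gamma$ are bounded by fixed powers of $e$. So we can choose $a$ such that $e^a\geq2m$ and $e^a\geq2+(m+1)/\gamma$ for all $e\geq2$. Then $|H|\geq2LR^{1/\gamma}$.

We first find $x$. For $i\in\N$ and $u\in X^*$, let $H(i,u):=\{n\in H:\rho(u,x_n)\geq i\gamma\}$. We have $H(0,0)=H$, and $H(i,u)$ is empty when $i>1/\gamma$. Choose $i$ and $u$ with $|H(i,u)|\geq|H|R^{-i}$ and with $i$ as large as possible. Put $H_1:=H(i,u)$, $x:=G(u)$ and $v_n:=x_n-x$. Then $|H_1|\geq2L$. Let $y\in B_{X^*}$. By Lemma~\ref{increment}, every $n\in H_1$ with $y(v_n)>\delta$ belongs to $H(i+1,u+ty)$. By the maximality of $i$,
\begin{equation}\label{sparse}
\big|\{n\in H_1:y(v_n)>\delta\}\big|<|H|R^{-i-1}\leq|H_1|/R.
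\end{equation}
Taking $y$ with $y(x)=-\|x\|$, we see that $\|x\|\leq1+\delta$. Hence $\|v_n\|\leq3$.

Next we choose $L$ distinct elements of $H_1$, one at a time. We require of each new element $n$ that
$$G'(s)(v_n)\leq\delta\|G'(s)\|$$
whenever $s$ is a sum of fewer than $m$ vectors $v_l$ with distinct, previously chosen indices $l$. The empty sum is included. There are at most $L^m$ such sums. By (\ref{sparse}) they rule out, together, fewer than $|H_1|/2$ elements, so the choice is possible. Let $H'$ be the set of chosen elements.

From $0\leq\Psi'(s-w)\leq\Psi'(s)-G'(s)(w)+c$, for $w\in B_X$, we get $\|G'(s)\|\leq\Psi'(s)+c$. Thus, for $s$ and $n$ as above,
$$\Psi'(s+v_n)+c\leq(1+\delta)(\Psi'(s)+c)+9c.$$
Let $s$ be a sum of $m$ vectors $v_n$ with distinct indices in $H'$. Adding them in the order in which they were chosen, we obtain
$$\|s\|^p\leq\Psi'(s)\leq(1+1/m)^m(c+9cm)\leq30cm.$$
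If some $y\in B_{X^*}$ had $y(v_n)>1/e$ for all these $m$ indices, then $(m/e)^p<30cm$, against the choice of $m$. Applying this to $y$ and to $-y$, we get fewer than $2m\leq e^a$ exceptional indices.
\end{proof}

For least upper bounds, we need the following simple fact of Erd\H os--Szekeres type.

\begin{lemma}\label{monotone}
Let $L\geq2$ and let $H\subseteq\N$ be finite with $|H|>L^{e+2}$. Suppose that $w(m,n)\in\{-1,0,\ldots,e\}$ is defined for $m<n$ in $H$, and that $w(m',n')\geq w(m,n)$ whenever $m\leq m'<n'\leq n$. Then $w$ is constant on the pairs from some subset of $H$ with $L+1$ elements.
\end{lemma}

\begin{proof}
The value of a block of consecutive elements of $H$ is the value of $w$ at its endpoints. Start with a block of $L^{e+2}+1$ elements. Divide it into $L$ blocks of equal size, neighbours sharing an endpoint. If they all have the value of the whole block, then their $L+1$ endpoints form the required set, by monotonicity. Otherwise, pass to one with a larger value and repeat. The value can increase at most $e+1$ times.
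\end{proof}

\section{The proofs of the metatheorems}\label{proofs}

\subsection{The first metatheorem}

Suppose that no $d$ works. For each $d$, choose an instance and a majorant $h$ such that $A(n)$ is false for all $n\leq h^{(K_d(k))}(0)$. Expand this instance by a constant for $d$, by $h$ and $i\mapsto h^{(i)}(0)$, by sum, product and exponentiation, and by the cardinality function on finite sets. Let $M$ be a countable elementary substructure of a nonprincipal ultraproduct of these expansions.

In $M$, the number $d$ is nonstandard and $A(n)$ is false for all $n\leq h^{(K_d(k))}(0)$. Every first-order statement true in all the expansions holds in $M$. This includes the least number principle, comprehension for sets of indices, Lemma~\ref{monotone} for definable $w$, and Theorem~\ref{ramsey} with a standard $a$. We shall cut off the indices of $M$ so as to obtain a model of $\TW+\neg\exists n\,A(n)$. This will contradict the hypothesis.

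\medskip
{\em Large sets.} Put $e:=(k+2)^{\lfloor\sqrt d\rfloor}$. Call a finite set $H$ of $M$ {\em large} if $|H|\geq2^{e^b}$ for every standard $b$. The set
$$H_0:=\{h^{(i)}(0):e\leq i\leq K_d(k)\}$$
is large, because $(k+2)^d\geq e^{\lfloor\sqrt d\rfloor}$. Let $H$ be large, let $b$ be standard, and let $L$ be the greatest number with $L^{e^b}\leq|H|$. Then every set with at least $L$ elements is large, since $(2^{e^{b'}})^{e^b}=2^{e^{b+b'}}\leq|H|$ for all standard $b'$. Consequently, each of the following tasks can be met by passing from a large set $H$ to a large subset $H'$.
\begin{enumerate}
\item[(T1)] Given a finite set $S$ of $M$ with $|S|\leq e^b$ for some standard $b$, make $[\min H',\max H']$ disjoint from $S$. Indeed, $S$ cuts $H\setminus S$ into at most $e^b+1$ pieces, and we take the largest one.
\item[(T2)] Given a sequence $(x_n)$ of $M$, replace its terms outside $B_X$ by $0$, and make $H'$ satisfy the conclusion of Theorem~\ref{ramsey} for some $x$.
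\item[(T3)] Given a $\Sigma_2$-formula $\theta(r)\equiv\exists\vec v\,\forall l\,B(r,\vec v,l)$ with parameters in $M$, make the following function constant on the pairs $m<n$ from $H'$. Let $w(m,n)$ be the greatest $i\leq e$ for which there are $r\in[i/e,1]$ and $\vec v$, with index entries at most $m$, such that $\forall l\leq n\,B(r,\vec v,l)$. If there is no such $i$, let $w(m,n):=-1$. This function satisfies the hypothesis of Lemma~\ref{monotone}.
\end{enumerate}
There are countably many tasks. Meeting them one by one, and discarding the least element each time, we get large sets $H_0\supseteq H_1\supseteq\cdots$, indexed by the standard numbers, with strictly increasing minima.

\medskip
{\em The cut.} Let
$$I:=\{n:n\leq\min H_s\text{ for some }s\},\qquad P:=\{j:j\leq(k+2)^b\text{ for some standard }b\}.$$
Every element of $P$ is less than $e$, and $e\in I$. As all the minima lie in $H_0$, we have $h(\min H_s)\leq\min H_{s+1}$. So $I$ is closed under $h$, and hence under the function symbols of $\cL$. Each $H_s$ contains all the later minima. Therefore $H_s\cap I$ is cofinal in $I$, and $\max H_s$ lies above $I$.

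Let $M_I$ be the $\cL$-structure obtained from $M$ by restricting the indices to $I$ and keeping the other sorts, and expand it by $P$. Bounded formulas have the same meaning in $M_I$ as in $M$. So $M_I$ satisfies \ax{G} and $\neg\exists n\,A(n)$. It clearly satisfies \ax{P}.

\medskip
{\em Verification of \ax{bC}.} Suppose that $\forall\vec x\,\exists n\,B$ holds in $M_I$. Then $\forall\vec x\,\exists n\leq m\,B$ holds in $M$ for every $m$ above $I$. The least $m$ for which it holds in $M$ must lie in $I$, since the complement of $I$ has no least element.

\medskip
{\em Verification of \ax{WC}.} Suppose that $\|x_n\|\leq1$ for all $n\in I$. Let $H'$ and $x$ be given by the task (T2) for this sequence. The set $H'$ is unbounded in $M_I$. Given $y\in B_{X^*}$, the exceptional set $S\subseteq H'$ of Theorem~\ref{ramsey} is a finite set of $M$ with at most $e^a$ elements. By (T1), it is disjoint from some interval $[\min H_s,\max H_s]$, and this interval contains a final segment of $I$. So $|y(x_n-x)|\leq1/e$ for all sufficiently large $n\in H'\cap I$. Since $1/e$ is below every tolerance, $(x_n)$ converges weakly to $x$ along $H'$.

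\medskip
{\em Verification of \ax{Sup}.} Let $\theta$ have its parameters in $M_I$. Let $H'$ be given by the task (T3) for $\theta$, and let $w_0$ be the constant value. Suppose that $r'\in[0,1]$ satisfies $\theta$ in $M_I$, with witnesses $\vec v$. Choose $m<n$ in $H'\cap I$ above the index entries of $\vec v$. Then $w_0=w(m,n)\geq\lfloor er'\rfloor$. In particular, $w_0\geq0$ if the set defined by $\theta$ is nonempty. In that case, use $w(\min H',\max H')=w_0$. As $\min H'\in I$ and $\max H'$ lies above $I$, this gives $r\in[w_0/e,1]$ which satisfies $\theta$ in $M_I$. Every $r'$ as before satisfies $r'<(w_0+1)/e\leq r+1/e$. Hence $r'\lesssim r$.

\medskip
This proves the first metatheorem.\qed

\subsection{The second metatheorem}

Suppose that $\ax{G}+\ax{bC}+\Delta+(k=\bar n)+\neg\sigma$ is consistent. Take an $\omega$-saturated model of it, and let $P$ consist of the standard numbers. Then \ax{P} holds, and it suffices to verify \ax{Sup} and \ax{WC}. By saturation, we need only find witnesses for one standard accuracy $\delta=1/j$ at a time.

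For \ax{Sup}, take the greatest $i\leq j$ such that the given set meets $[i/j,1]$, and take $r$ in the intersection. For \ax{WC}, take $\gamma$ from Lemma~\ref{increment}, decreased to a positive rational. Let $i$ be the greatest standard number such that, for some $u\in X^*$, the set $D:=\{n:\rho(u,x_n)\geq i\gamma\}$ is unbounded. It exists, because $0$ qualifies and no number above $1/\gamma$ does. By Lemma~\ref{increment} and the maximality of $i$, the set $\{n\in D:y(x_n-G(u))>\delta\}$ is bounded for every $y\in B_{X^*}$. So $D$ and $G(u)$ are witnesses for the accuracy $\delta$.\qed

\subsection{Observations}\label{observations}

\subsubsection{Ultrafilters and Banach limits}

The first metatheorem remains true if we add a predicate $\mathcal U$, not allowed in the schemes, and the following axioms: $\mathcal U$ is an ultrafilter of unbounded sets, and every sequence in $B_X$ converges weakly along some member of $\mathcal U$. For each set $D$ of $M$, add the task of passing to the larger of $H\cap D$ and $H\setminus D$. Then let $\mathcal U$ consist of the sets that include some $H_s$. So limits along an ultrafilter, and Banach limits defined from them, come at no further cost. Banach limits were removed from particular proofs in \cite{KL}.

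\subsubsection{Other moduli}\label{moduli}

Suppose that each instance comes with a nondecreasing function $\lambda$, given by its graph, such that $\lambda(n)\geq(n+2)^2$. Add the axiom that $\lambda$ maps precisions to precisions. Then the first metatheorem and Corollary~\ref{rates} hold with $2^{\lambda^{(d)}(k)}$ in place of $K_d(k)$. In the proof, take $e:=\lambda^{(\lfloor d/2\rfloor)}(k)$ and let $P$ consist of the numbers bounded by $\lambda^{(b)}(k)$ for some standard $b$. Nothing else changes.

\subsubsection{Induction along all indices}

Add to $\TW$ induction along all indices for the formulas $\exists m\,B$, with $B$ bounded. Consider the Ackermann functions $A_0(n):=n+1$ and $A_{j+1}(n):=A_j^{(n+1)}(1)$, given by their graphs. The new induction shows that $A_{j+1}$ is total if $A_j$ is. By Lemma~\ref{tools}(b), $A_k$ is total, so the theory proves $\exists m\,(m=A_k(k))$. Thus no bound which is primitive recursive in $k$ can be expected. The second metatheorem still applies to this extension.

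\section{The first metatheorem is optimal}\label{optimal}

We begin with the converse of Corollary~\ref{rates}. It shows that the theory proves exactly the convergence statements with rates of our form.

\begin{theorem}\label{converse}
Let $\cC$ be uniformly superreflexive, and let $h$ be a term in one variable which denotes a majorant in every instance. For a bounded formula $B(i,j)$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\TW$ proves $\exists n\,\forall i,j\geq n\,B(i,j)$.
\item[\rm(b)] For some $d$, every instance satisfies $\forall f\,\exists n\leq h_f^{(K_d(k))}(0)\,\forall i,j\in[n,f(n)]\,B(i,j)$.
\item[\rm(c)] For some $d$, no instance has an $h$-chain of length $K_d(k)+1$ for $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Corollary~\ref{rates} gives (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c). Let the relation symbol $Q(l,n,m)$ say that there is an $h$-chain of length $2^l$ from $n$ to $m$. We reason in $\TW$ and suppose that $\forall n\,\exists i,j\geq n\,\neg B(i,j)$. Then $\forall n\,\exists m\,Q(0,n,m)$. Since chains can be concatenated, $\forall n\,\exists m\,Q(l,n,m)$ implies $\forall n\,\exists m\,Q(l+1,n,m)$. By Lemma~\ref{tools}(b), the formula holds for the precision $l:=(k+2)^d+1$. But, by (c), one of the axioms \ax{G} says that $Q$ never holds for this $l$.
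\end{proof}

The exponential is not an artifact of \ax{Sup}. Weak compactness alone is enough to produce it. The example uses the familiar dyadic factorization of the triangular matrix.

\begin{proposition}\label{exponential}
There are a class of Hilbert space instances, with majorant $h(n)=n+1$, and a bounded formula $A(n)$ with the following properties. The sentence $\exists n\,A(n)$ follows from \ax{G}, \ax{P} and two uses of \ax{WC}. For every value of $k$, there is an instance in which the least witness is at least $2^{k+1}$.
\end{proposition}

\begin{proof}
The data are two arbitrary sequences $(x_n)$ and $(y_n)$ in $B_X$. Put $\eps:=1/(k+1)$. Let $A(n)$ say that the condition
\begin{equation}\label{order}
\ip{x_i}{y_j}\geq\eps\ \text{ if }i<j,\qquad\ip{x_i}{y_j}\leq-\eps\ \text{ if }i>j
\end{equation}
fails for some $i,j\leq n$. In the theory, suppose that (\ref{order}) always holds. Let $x$ and $y$ be weak limits of the two sequences along unbounded sets. Both have norm $\lesssim1$. We have $\ip x{y_j}\lesssim-\eps$ for all $j$, so $\ip xy\lesssim-\eps$. We also have $\eps\lesssim\ip{x_i}y$ for all $i$, so $\eps\lesssim\ip xy$. This is a contradiction.

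For the lower bound, identify the numbers below $2^{k+1}$ with the binary strings of length $k+1$, in lexicographic order. Take an orthonormal family $(v_\tau)$ indexed by the nonempty binary strings. Let $i|l$ be the first $l$ digits of $i$, and let $(i|l)'$ be the same string with its last digit changed. Put
$$x_i:=\sqrt\eps\sum_{l=1}^{k+1}v_{i|l},\qquad y_j:=\sqrt\eps\sum_{l=1}^{k+1}\pm v_{(j|l)'},$$
where the sign is $+$ exactly when the $l$-th digit of $j$ is $1$. These are unit vectors. For $i\neq j$, only the first digit at which $i$ and $j$ differ contributes to $\ip{x_i}{y_j}$. So (\ref{order}) holds for all $i,j<2^{k+1}$.
\end{proof}

Finally, the hypothesis on the space cannot be weakened.

\begin{proposition}\label{james}
Suppose that all the instances of $\cC$ have the same space $X$. Then $\TW$ is consistent if, and only if, $X$ is superreflexive.
\end{proposition}

\begin{proof}
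If $X$ is superreflexive, apply the first metatheorem to $A(n)\equiv n\neq n$. If it is not, a theorem of James \cite{Ja} gives, for every $m$, vectors $x_0,\ldots,x_m\in B_X$ and $y_0,\ldots,y_m\in B_{X^*}$ such that $y_i(x_n)=\frac12$ for $i\leq n$, and $y_i(x_n)=0$ for $i>n$. This is an axiom \ax{G}. By \ax{bC}, there are sequences $(x_n)$ and $(y_i)$ with these properties for all indices.

Let $x$ be a weak limit of $(x_n)$ along an unbounded set. Then $y_i(x)\approx\frac12$ for all $i$. So, for each $m$, the functional $y:=y_{m+1}$ satisfies $y(x-x_n)\geq\frac14$ for all $n\leq m$. By \ax{bC}, a single $y\in B_{X^*}$ does so for all $n$. This contradicts weak convergence.
\end{proof}

\section{The theorems of Baillon and Reich}\label{tests}

In this section $C$ is a closed convex set of diameter at most $1$, and $T:C\to C$ is nonexpansive. After a translation, $0\in C$. The function symbols on indices are again successor and addition, and $h(n):=2n+1$.

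\subsection{Baillon's theorem}

Let $X$ be a Hilbert space, $z_0\in C$, $z_n:=T^nz_0$ and $x_n:=\frac1{n+1}\sum_{i\leq n}z_i$. Baillon \cite{Ba} proved that $(x_n)$ converges weakly.

\begin{theorem}
There is an absolute constant $d$ such that, for all $w\in B_X$, $k\in\N$ and $f\in\N^\N$,
$$\exists n\leq h_f^{(K_d(k))}(0)\ \forall i,j\in[n,f(n)]\ \left(|\ip{x_i-x_j}w|<\frac1{k+1}\right).$$
\end{theorem}

\begin{proof}
For a convex combination $v=\sum_i\alpha_iv_i$ of points of $C$, we have
$$\|T^lv-v\|^2=\sum_i\alpha_i\big(\|T^lv-v_i\|^2-\|v-v_i\|^2\big).$$
Take $v=x_n$ and $v_i=z_i$. As $\|T^lx_n-z_{i+l}\|\leq\|x_n-z_i\|$, the sum telescopes and gives $\|T^lx_n-x_n\|^2\leq l/(n+1)$. Next take $v\in F_m$, written in terms of points $v_i$ from $\{x_n:n\geq m\}$. Each bracket is at most $2\|T^lv_i-v_i\|$, so $\|T^lv-v\|^2\leq2\sqrt{l/(m+1)}$. These are finitary facts.

We now reason in $\TW$. Let $p\in F$. Taking $m:=jl$, with $j$ any precision, we get $T^lp\approx p$ for every index $l$. Hence $\|z_{n+l}-p\|\lesssim\|z_n-p\|$, and $\|z_n-p\|$ converges by Lemma~\ref{tools}(d). It follows that $\ip{z_n}{p-q}$ converges for all $p,q\in F$. The means $x_n$ satisfy (II), so $\ip{x_n}{p-q}$ converges too, as in Subsection~\ref{formalproof}. By the general principle, $(x_n)$ converges weakly. Now apply Corollary~\ref{rates}.
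\end{proof}

\subsection{Reich's theorem}

Let $X$ be uniformly convex and uniformly smooth, with normalized duality map $J$. For $z\in C$, let $R_nz$ be the unique $v\in C$ with $(n+1)v=z+nTv$. Fix $u\in C$ and put $u_n:=R_nu$. Reich \cite{Re} proved that $(u_n)$ converges strongly. In Hilbert spaces this is the theorem of Browder analyzed in \cite{K11,FLP}.

Choose $\lambda$ as in Subsection~\ref{moduli} so that, for all $j$ and all $v,w\in B_X$,
\begin{align*}
\|v-w\|\leq1/\lambda(j)&\ \to\ \|Jv-Jw\|\leq1/(j+1),\\
\|v-w\|\geq1/(j+1)&\ \to\ \|\tfrac12(v+w)\|\leq\max\{\|v\|,\|w\|\}-1/\lambda(j).
\end{align*}
If the moduli of $X$ are of power type, as in $L^p$ for $1<p<\infty$, then $\lambda$ can be taken to be a polynomial.

\begin{theorem}
There is $d$, independent of $C$, $T$ and $u$, such that for all $k\in\N$ and $f\in\N^\N$, with $K:=2^{\lambda^{(d)}(k)}$,
$$\exists n\leq h_f^{(K)}(0)\ \forall i,j\in[n,f(n)]\ \left(\|u_i-u_j\|<\frac1{k+1}\right).$$
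\end{theorem}

\begin{proof}
We use the following standard finitary facts. Each $R_n$ is nonexpansive and, for $z\in C$,
$$\|R_nz-TR_nz\|\leq\frac1{n+1},\qquad\|R_nz-z\|\leq n\|z-Tz\|,\qquad\ip{u_n-u}{J(u_n-z)}\leq n\|z-Tz\|.$$
The last one holds because $u_n-u=-n(u_n-Tu_n)$ and $I-T$ is accretive.

We reason in the theory of Subsection~\ref{moduli}. This time let $F_m:=\{v\in C:\|v-Tv\|\leq1/(m+1)\}$, and again write $q\in F$ for $\forall m\,(q\in F_m)$. By Lemma~\ref{tools}(c),
\begin{equation}\label{vi}
\ip{u_n-u}{J(u_n-q)}\lesssim0\qquad\text{for all }q\in F\text{ and all }n.
\end{equation}

We claim that, for every unbounded $D$, there are $n\in D$ and $p\in F$ with $u_n\approx p$. Call $(z,r)\in C\times\R$ {\em admissible} if $\|u_n-z\|\leq r$ for all large $n\in D$. This is a $\Sigma_2$-condition. By \ax{Sup}, there is an admissible $(z,r)$, with $r\leq1$, such that $r\lesssim r'$ for every admissible $(z',r')$.

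Let $l$ be an index. Since $\|u_n-R_lz\|\leq l/(n+1)+\|u_n-z\|$, the pair $(R_lz,r+\eps)$ is admissible for every tolerance $\eps$. Suppose that $\|z-R_lz\|\geq1/(j+1)$ for a precision $j$. Then the midpoint of $z$ and $R_lz$ is admissible with radius $r+\eps-1/\lambda(j)$, for every tolerance $\eps$, which is impossible. So $z\approx R_lz\in F_l$ for all $l$. Lemma~\ref{tools}(e) gives $p\in F$ with $p\approx z$. The pair $(p,r_1)$ is admissible, where $r_1:=r+\|p-z\|\approx r$.

Suppose that $\|u_n-p\|^2>\delta$ for some tolerance $\delta$ and all $n\in D$. By (\ref{vi}), $\delta\lesssim\ip{u-p}{J(u_n-p)}$ for these $n$. For a small enough tolerance $t$, the point $p_t:=p+t(u-p)$ of $C$ then satisfies $\ip{u-p}{J(u_n-p_t)}\geq\delta/2$. Hence
$$\|u_n-p_t\|^2\leq\|u_n-p\|^2-2t\ip{u-p}{J(u_n-p_t)}\leq\|u_n-p\|^2-t\delta.$$
So $(p_t,r_1-t\delta/4)$ is admissible, which is again impossible. Thus, for every tolerance $\delta$, some $n\in D$ has $\|u_n-p\|^2\leq\delta$. The claim follows from Lemma~\ref{tools}(a).

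If $u_n\approx p\in F$ and $u_m\approx q\in F$, then (\ref{vi}) gives $\ip{p-u}{J(p-q)}\lesssim0$ and $\ip{q-u}{J(q-p)}\lesssim0$. Adding these, we get $p\approx q$. Now take $p$ from the claim, applied to the set of all indices. For a tolerance $\eps$, the set $\{n:\|u_n-p\|>\eps\}$ must be bounded, since otherwise the claim would give an element $m$ of it with $u_m\approx p$. So $(u_n)$ converges to $p$. The theorem follows from Corollary~\ref{rates}, in the form of Subsection~\ref{moduli}.
\end{proof}

This rate is primitive recursive in $k$, $f$ and $\lambda$. Whether such a rate exists is asked in \cite{KSi}, where the larger class of uniformly continuous pseudocontractions is treated.

\section{Coda}

The question of \cite{FLP}, whether simple bounds are an accident of the examples chosen, now has an answer for the proofs that fit in $\TW$. They are no accident. They result from a property of the proof which can be checked by reading it: limits are only ever needed to an accuracy fixed by the final error.

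Two matters are left open. Our argument is model-theoretic, and we have not computed the constant $d$. A functional interpretation of $\TW$, built on Theorem~\ref{ramsey}, should make it explicit. Also, Proposition~\ref{exponential} concerns the method as a whole. We do not claim that an exponential is needed in any of the three theorems analyzed here.

\end{document}
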